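# Counting complex vector bundles on $\mathbb{CP}^n$ with prescribed Chern classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all pairs $(r,n)$ for which Chern classes determine complex rank $r$ topological vector bundles on $\mathbb{CP}^n$. For metastable bundles of corank $2$ or $3$, we decide which Chern classes occur and give closed formulas for the number of bundles realizing them. In corank $4$ the count is reduced to an explicit lattice index. At an odd prime $p$ we count bundles through corank $p^2-p-1$, well beyond the metastable range, and we construct a complete invariant.

## 1. Introduction

A complex rank $r$ topological bundle on $\mathbb{CP}^n$ is a homotopy class of maps $\mathbb{CP}^n\to BU(r)$. We regard its Chern classes as integers $c_1,\dots,c_r$, and we call $c=n-r$ its *corank*. Chern classes classify such bundles when $r=1$ or $r\ge n$. In general they leave a finite ambiguity, and we write $N$ for the number of bundles with given Chern classes. Our starting point is the following version of [Op1, Question 1.1].

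**Question 1.1.** For which $r$ and $n$ is $N$ always at most $1$? In the other cases, what is $N$, and what tells the bundles apart?

Atiyah and Rees [AR] classified rank $2$ bundles on $\mathbb{CP}^3$, and Switzer [Sw1] counted rank $2$ bundles through $\mathbb{CP}^6$. Rees [Re] and Smith [Sm] found, for each $n\geq5$, a nontrivial rank $2$ bundle with zero Chern classes. For rank $3$ bundles on $\mathbb{CP}^5$, Opie [Op1] showed that $N=3$ when $3$ divides $c_1$ and $c_2$, and that $N=1$ for all other realizable Chern classes. Opie separated the three bundles by an invariant built from topological modular forms.

Later work concerns the metastable range $c\le r$. For zero Chern classes, Hu [Hu] treated $c\le2$. Chatham, Hu and Opie [CHO] treated $c=3$, found the $p$-primary part for $c\le 2p-3$, and gave lower bounds for larger $c$. For arbitrary Chern classes, Opie [Op2] treated $c=1$, and Hu and Opie [HO] treated $c=2$ with $r$ odd.

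We answer the first part of Question 1.1 in full.

**Theorem 1.2.** *Rank $r$ bundles on $\mathbb{CP}^n$ are determined by their Chern classes if and only if one of the following holds:*

- *$r=1$ or $r\ge n$;*
- *$n=r+1$ and $r$ is odd;*
- *$n=r+2$ and $r\equiv 2,7,10,11\pmod{12}$;*
- *$n=r+3$ and $r\equiv10\pmod{12}$.*

*In every other case there is a nontrivial rank $r$ bundle with zero Chern classes.*

Next we complete corank $2$ and settle corank $3$. Let $N_p$ be the number of $p$-local bundles with the given Chern classes, so that $N=\prod_pN_p$. We say that $c_1,\dots,c_r$ are *admissible* if $(c_1,\dots,c_r,0,\dots,0)$ satisfies the Schwarzenberger condition $S_n$. By [Th], this means that they are the Chern classes of a stable bundle on $\mathbb{CP}^n$.

**Theorem 1.3.** *Let $c\in\{2,3\}$ and $r\ge c$. All admissible integers $c_1,\dots,c_r$ are realized by a rank $r$ bundle on $\mathbb{CP}^{r+c}$, and $N=N_2N_3$ is given as follows.*

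*If $c=2$, then $N_3=\gcd(3,r,c_1,c_2)$, and:*

| Case | $N_2$ |
|---|---|
| $r$ odd | $\gcd(4,\frac{r+3}2,2c_1+c_2)$ |
| $r$ even, $c_1$ even | $\gcd(4,c_2,c_1-\frac r2)$ |
| $r$ even, $c_1$ odd | $1$ |

*If $c=3$, then $N_3=3$ when $r\equiv c_1\equiv c_2\equiv0\pmod 3$, or when $r\equiv2$ and $c_2\equiv c_1^2\pmod3$. Otherwise $N_3=1$. Moreover:*

| Case | $N_2$ |
|---|---|
| $r$ odd | $\gcd(4,c_2+\frac{r-1}2c_1^2)$ |
| $r$ even, $c_1$ odd | $\gcd(4,\frac{r+4}2)$ |
| $r\equiv0\ (8)$, $c_1$ and $c_2$ even | $2\gcd(4,c_1,c_2)$ |
| $r\equiv4\ (8)$, $c_1\equiv0\ (4)$, $c_2$ even | $8$ |
| $r\equiv4\ (8)$, $c_1\equiv2\ (4)$, $c_2$ even | $\gcd(4,c_2)^2$ |
| all other cases | $1$ |

Hu and Opie [HO, Section 1] ask three questions about the metastable range: whether Chern classes are the only obstruction to existence, whether $N$ has a closed formula, and whether $N$ always divides the number of stably trivial bundles. Theorem 1.3 answers the first two affirmatively in coranks $2$ and $3$. It answers the third negatively: on $\mathbb{CP}^7$ there are $8$ stably trivial rank $4$ bundles, but $16$ with the Chern classes of $\mathcal O(2)\oplus\mathcal O^3$.

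For larger corank we need some notation. Define $\delta_i\in\mathbb C$ by $\prod_{i=1}^r(1+\delta_it)=1+c_1t+\dots+c_rt^r$, and put

$$T=\Big(\frac{x}{e^x-1}\Big)^{n+1}\prod_{i=1}^r\frac{e^{y+\delta_ix}-1}{y+\delta_ix}\in\mathbb Q[[x,y]].$$

Let $\Lambda$ be the group generated by the degree $c$ parts of $e^{ix+jy}T$, for $i,j\ge0$ and $i+j\le c$. It contains the integral forms of degree $c$ with finite index. Let $I_p$ be the $p$-part of this index. Writing $[m]\in\{0,\dots,p-1\}$ for the residue of $m$ modulo $p$, put

$$d_p=\max\Big(0,\ \frac1p\Big(c+1-[n+1]-\sum_{a=0}^{p-1}\Big[\sum_i(\delta_i-a)^{p-1}-r\Big]\Big)\Big).$$

This is an integer that depends only on $r$, $n$ and $c_1,\dots,c_{p-1}$ modulo $p$.

**Theorem 1.4.** *Let $p$ be an odd prime, and suppose that $1\le c\le p^2-p-1$ and $n\le p(r+1)-2$. The $p$-local bundles with given admissible Chern classes form a nonempty torsor for a finite abelian $p$-group $G_p$. Moreover:*

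1. *$N_p=p^w/I_p$, where $w=\sum_{1\le j\le c/(p-1)}\big(c+1-j(p-1)\big)$.*
2. *The minimal number of generators of $G_p$ is $d_p$. In particular, $N_p=1$ exactly when $d_p=0$.*
3. *If $c\le2p-3$, then both hypotheses hold for every $r$, and $N_p=p^{d_p}$.*

For example, for rank $p$ bundles on $\mathbb{CP}^{2p-1}$ we get $N_p=p$ if $p$ divides $c_1,\dots,c_{p-1}$, and $N_p=1$ otherwise. The case $p=3$ is the count in [Op1]. Proposition 4.2 gives a formula like (1) for $p=2$ and $c=4$, so $N$ is now determined in corank $4$ for all $r\ge4$.

To obtain an invariant we need an origin for the torsor. Let $\tau V$ be the conjugate of the pullback of $V$ along complex conjugation of $\mathbb{CP}^n$. It has the same Chern classes as $V$.

**Theorem 1.5.** *In the situation of Theorem 1.4, exactly one $p$-local bundle $V_0$ with the given Chern classes satisfies $\tau V_0\cong V_0$. Hence $\rho_p(V)=V-V_0\in G_p$ is well defined, and $p$-local bundles are determined by their Chern classes and $\rho_p$.*

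In particular, two rank $3$ bundles on $\mathbb{CP}^5$ with equal Chern classes are isomorphic if both are algebraic and defined over $\mathbb R$. When $N=3$, the two bundles not fixed by $\tau$ are exchanged by it.

**Remark 1.6.** We do not compute $N$ for all $r$ and $n$. Our count stops at corank $4$ at the prime $2$, and at odd primes it stops where $\beta_1$ enters. The hypothesis $n\le p(r+1)-2$ cannot be weakened uniformly: for $r=1$ and $n=2p-1$, the trivial bundle has $d_p=1$ but $N=1$.

**Remark 1.7.** Theorem 1.3 agrees with the corank $2$ tables in [HO]. For zero Chern classes it agrees with the corank $3$ table of [CHO, Theorem A], except for $r\equiv7\pmod8$, where that table has $2$-part $8$ and we find $4$. Spanier–Whitehead duality and James periodicity force these counts to agree for ranks $r,r'$ with $r+r'\equiv-4\pmod{24}$. For $r'\equiv5\pmod 8$ both sources give $2$-part $4$, which supports our value.

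### 1.1. Paper outline

Section 2 reduces the problem to a homotopy group of a Thom spectrum. Section 3 proves Theorem 1.4, and Section 4 proves Theorem 1.3. Sections 5 and 6 prove Theorems 1.5 and 1.2.

The reduction is a twisted form of [Hu, Theorem 2.1]. It uses the classical method of stable cohomotopy Euler classes, as developed in [CJ]. Its longer range at odd primes is what Arone's description of the Weiss derivatives of $BU(-)$ [Ar] suggests. The $e$-invariant [Ad] was applied to rank $2$ bundles by Switzer [Sw2], and our use of a lattice index follows the treatment of Stiefel manifolds by Adams and Walker [AW].

### 1.2. Conventions

- A $p$-local bundle is a class in $[\mathbb{CP}^n,BU(r)_{(p)}]$. By [HMR, Theorem II.5.1], $[\mathbb{CP}^n,BU(r)]$ is the pullback of these sets over $[\mathbb{CP}^n,BU(r)_{\mathbb Q}]$. Rational bundles are classified by Chern classes, so $N=\prod_pN_p$.
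- Admissible Chern classes determine a class $h\in K^0(\mathbb{CP}^n)$ of virtual rank $r$. We write it as a finite sum $h=\sum_am_a\mathcal O(a)$. Then $\sum_am_aa^j=\sum_i\delta_i^j$ for $j\le n$.
- We use the stable stems as given in [To]. The Hopf maps are $\eta,\nu,\sigma$.

## 2. Reduction to a Thom spectrum

Fix $k=n+2$, and let $\mathcal H$ be the hyperplane bundle on $\mathbb P=\mathbb{CP}^{k-1}$. Put $x=c_1(\mathcal O(1))$ and $y=c_1(\mathcal H)$. Let $M$ be the Thom spectrum of

$$\xi=h\otimes\mathcal H-(n+1)\mathcal O(1)\quad\text{over }\mathbb{CP}^n\times\mathbb P,$$

shifted so that its Thom class $u$ has degree $0$. It has only even cells, and $H^*(M)=\mathbb Z[x,y]u$ in degrees at most $2c$. In those degrees the $K$-theory Thom class has Chern character $Tu$.

### 2.1. The Euler class

**Proposition 2.1.** *There is a torsion class $\gamma\in\pi_{2c-2}M$ with the following property for each prime $p$ with $n\le p(r+1)-2$. The class $h$ has a $p$-local rank $r$ representative if and only if $\gamma$ vanishes $p$-locally. In that case the representatives form a torsor for $G_p=(\pi_{2c-1}M)_{(p)}$.*

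*Proof.* Let $W$ be the rank $r+k$ bundle stably equivalent to $h$. Since $K^{-1}(\mathbb{CP}^n)=0$, the rank $r$ representatives of $h$ correspond to homotopy classes of sections of the bundle of $k$-frames in $W$. The same holds $p$-locally, after localizing the fibers.

For $z\in\mathbb{CP}^n$, let $E_z$ be the spectrum of sections of the stable sphere bundle $S^{W_z\otimes\mathcal H}$ over $\mathbb P$. The zero section is a point of $\Omega^\infty E_z$. A frame in $W_z$ gives a nowhere zero section of $W_z\otimes\mathcal H$, and scaling it gives a path from the zero section to the base point. This defines a fiberwise map $\theta$ from frames to such paths. By Atiyah duality [At], $E_z\simeq\Sigma^2\mathbb{CP}_r^{r+k-1}$. So on each fiber we get a map

$$\theta\colon U(r+k)/U(r)\to\Omega^\infty\Sigma^\infty\Sigma\mathbb{CP}_r^{r+k-1}.$$

**Claim 2.2.** *This map is $p$-locally $(2p(r+1)-3)$-connected.*

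Since $2n\le2p(r+1)-4$, the claim shows that $\theta$ induces a bijection on homotopy classes of $p$-local sections.

A section of the target is a nullhomotopy of the zero section in the spectrum of sections of $S^{W\otimes\mathcal H}$ over $\mathbb{CP}^n\times\mathbb P$. By Atiyah duality this spectrum is $\Sigma^{2-2c}M$. So the zero section is a class $\gamma\in\pi_{2c-2}M$, and its nullhomotopies, if there are any, form a torsor for $\pi_{2c-1}M$.

Finally, the Hurewicz image of $\gamma$ is Poincaré dual to the Euler class
$$c_{r+k}(W\otimes\mathcal H)=\sum_{j>r}c_j\,x^jy^{r+k-j}.\tag{2.1}$$
This is zero, so $\gamma$ is torsion. ∎

*Proof of Claim 2.2.* Let $F=U(r+k)/U(r)$, the fiber of $BU(r)\to BU(r+k)$. The universal Euler class on $BU(r+k)\times\mathbb P$ is $\sum_{j<k}c_{r+k-j}y^j$. The tautological frame trivializes it over $BU(r)\times\mathbb P$.

Restricting the resulting relative class to a fiber gives a class $\sum z_jy^j$ on $F\times\mathbb P$, where $z_j$ transgresses to $\pm c_{r+k-j}$. So the $z_j$ generate the exterior algebra $H^*(F;\mathbb F_p)$. The class $\sum z_jy^j$ is obtained by applying the Thom class to the paths that define $\theta$, so each $z_j$ is in the image of $\theta^*$. Thus $\theta^*$ is onto.

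By [DL], the mod $p$ homology of the target is exterior on $\tilde H_*(\Sigma\mathbb{CP}_r^{r+k-1})$ in degrees below $2p(r+1)-2$. The first further class is $\beta Q^{r+1}$ of the bottom class for odd $p$, and its square for $p=2$. Comparing dimensions, $\theta$ is a mod $p$ homology isomorphism below that degree, and it is injective on homology in all degrees. Both spaces are simply connected of finite type, so the claim follows. ∎

### 2.2. The $e$-invariant

Let $M'$ be the $(2c-2)$-skeleton of $M$. The attaching maps of the $2c$-cells give an exact sequence

$$H_{2c}(M)\to\pi_{2c-1}M'\to\pi_{2c-1}M\to0.$$

Let $Y$ be a finite spectrum with even cells of dimension less than $2c$. For $\alpha\in\pi_{2c-1}Y$ and $\kappa\in K^0(Y)$, extend $\kappa$ over the cone of $\alpha$. Define $e(\alpha,\kappa)\in\mathbb Q/\mathbb Z$ as the value of its Chern character on the top cell. We say that $e$ is *injective* if $\alpha\mapsto e(\alpha,-)$ is injective.

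**Lemma 2.3.** *Work $p$-locally. Let $*=M_0\subset\dots\subset M_s=M'$ be subcomplexes with quotients $Q_j$, and suppose that $e$ is injective on each $\pi_{2c-1}Q_j$.*

1. *$e$ is injective on $\pi_{2c-1}M'$, and $|G_p|=|\pi_{2c-1}M'|/I_p$.*
2. *$|\pi_{2c-1}M'|=\prod_j|\ker\partial_j|$, where $\partial_j\colon\pi_{2c-1}Q_j\to\pi_{2c-2}M_{j-1}$ is the boundary map.*
3. *If every $\pi_{2c-2}Q_j$ is torsion-free, then every $\partial_j$ is zero and $\pi_{2c-2}M$ is torsion-free.*

*Proof.* Suppose that $e$ is injective for $M_{j-1}$. Since $K^0(M_j)\to K^0(M_{j-1})$ is onto, a nonzero class in $\pi_{2c-1}M_{j-1}$ is still detected by $e$ in $M_j$. A class with nonzero image in $\pi_{2c-1}Q_j$ is detected by $K^0(Q_j)$. So $e$ is injective for $M_j$, and $\pi_{2c-1}M_{j-1}\to\pi_{2c-1}M_j$ is injective. This gives (2).

The attaching map of $v\in H_{2c}(M)$ has $e$-invariants $\langle\lambda u,v\rangle$ for $\lambda\in\Lambda$. So it vanishes exactly when $v$ pairs integrally with $\Lambda$. Such $v$ form a subgroup of index $I_p$, which gives (1).

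Part (3) follows by induction, because $\pi_{2c-1}Q_j$ is finite and $\pi_{2c-2}M=\pi_{2c-2}M'$. ∎

## 3. A count of bundles at odd primes

In this section we assume the hypotheses of Theorem 1.4.

### 3.1. The order of $G_p$

In positive degrees below $2p^2-2p-2$, the $p$-local stable stems are $\mathbb Z/p$ in degrees $2j(p-1)-1$ and zero otherwise. They are detected by the complex $e$-invariant [Ad]. Since $2c-1<2p^2-2p-2$, all of Lemma 2.3 applies to the skeletal filtration.

Thus $\gamma$ vanishes $p$-locally. There are $i+1$ cells of dimension $2i$, so $|\pi_{2c-1}M'|=p^w$. This proves existence and part (1).

If $c\le2p-3$, only one dimension of cells contributes, so $G_p$ is elementary abelian. Hence (3) follows from (2).

### 3.2. The number of generators of $G_p$

Let $K$ and $K'$ be the $p$-adic $K$-groups of the $2c$-skeleton of $M$ and of $M'$. Then $K'=K/A$, where $A=H^{2c}(M;\mathbb Z_p)$. Choose a topological generator $g$ of $\mathbb Z_p^\times$, and put $\Psi=\psi^g-g^c$.

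The operator $\Psi$ acts by $g^i-g^c$ on the filtration quotient $H^{2i}(M;\mathbb Z_p)$. So it kills $A$, and it is injective on $K'$ with cokernel of order $p^w$. Also $e(\alpha,\Psi\kappa)=0$, since $\Psi$ kills the top component of the Chern character. Comparing orders, $e$ identifies $K'/\Psi K'$ with the Pontryagin dual of $\pi_{2c-1}M'$. The dual $G_p^\vee$ consists of the classes having a lift $\kappa\in K$ with $\mathrm{ch}_c\,\kappa=0$.

If $\Psi\lambda=p\kappa$ in $K$, then $\mathrm{ch}_c\,\kappa=0$, so $\kappa$ gives an element of $G_p^\vee[p]$. This element is zero exactly when $\lambda\in pK+A$. Conversely, suppose that $\mathrm{ch}_c\,\kappa=0$ and $p\kappa=\Psi\lambda+z$ with $z\in A$. Applying $\mathrm{ch}_c$ gives $z=0$. Therefore

$$G_p^\vee[p]\cong\ker(\Psi\colon K/p\to K/p)\,\big/\,(A/p).\tag{3.1}$$

We compute this using the $p$-typical orientation of $K$-theory. Its formal group law has logarithm $\sum_iZ^{p^i}/p^i$, and we write $[m](Z)$ for its $m$-series. Then $[\omega](Z)=\omega Z$ when $\omega^{p-1}=1$, and $[p](Z)\equiv Z^p\pmod p$. The formal sum of $Z$ and $Z'$ is $Z+Z'/\log'(Z)$ modulo $Z'^2$, and it involves only degrees congruent to $1$ modulo $p-1$. Hence

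$$[1+p](Z)\equiv Z+Z^p-Z^{2p-1}\pmod{p,\ Z^{3p-2}}.\tag{3.2}$$

Let $X$, $Y$ and $Z_a$ be the Euler classes of $\mathcal O(1)$, $\mathcal H$ and $\mathcal O(a)\otimes\mathcal H$, and let $U$ be the Thom class. Then $K/p$ consists of the classes $f(X,Y)U$, with $f$ taken modulo degrees above $c$. Put $t=Y/X$, and identify $U$ with

$$X^{-n-1}\prod_aZ_a^{m_a}\in\mathbb F_p(t)((X)).$$

This element has valuation $-c-1$. Under this identification $\psi^{1+p}$ becomes the field automorphism $\psi$ that applies $[1+p]$ to $X$ and $Y$. Put $s=X^{p-1}$ and $\ell=t^p-t$.

**Claim 3.1.** *Let $\lambda=X^\varepsilon(f_0+f_1s+f_2s^2+\cdots)$, with $f_i\in\mathbb F_p(t)$ and $f_0\ne0$.*

1. *$\psi\lambda\equiv\lambda$ modulo $X^\varepsilon s^2$ if and only if $f_0/\ell^\varepsilon\in\mathbb F_p(t^p)$.*
2. *If $\psi\lambda\equiv\lambda$ modulo $X^\varepsilon s^3$, then $p$ divides $\varepsilon$.*

Assume the claim for now. The group $\mathbb Z_p^\times$ is topologically generated by $1+p$ and the $(p-1)$-st roots of unity. So $fU$ lies in the kernel in (3.1) exactly when it is fixed by $\psi^{1+p}$ and all monomials of $f$ have degree congruent to $c$ modulo $p-1$.

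Suppose that the lowest such degree is $c-j(p-1)$ with $j\geq1$. Then $j\le p-1$. The corresponding $\lambda$ has $\varepsilon=-1-j(p-1)\equiv j-1\pmod p$, and it is fixed modulo $X^\varepsilon s^{j+1}$. Claim 3.1(2) forces $j=1$.

By Claim 3.1(1), the group (3.1) is now the space of forms $f$ over $\mathbb F_p$ of degree $c-p+1$ for which
$$f\cdot x^{-n-1}\prod_a(y+ax)^{m_a}$$
is a $p$-th power. It is zero if $c<p-1$, as is $d_p$. Otherwise, the total exponent of $y+bx$ in the product is

$$\mu_b=\sum_{a\equiv b}m_a\equiv r-\sum_i(\delta_i-b)^{p-1}\pmod p.$$

So the solutions are $f=x^{[n+1]}\prod_{b\in\mathbb F_p}(y+bx)^{[-\mu_b]}\,f_*^{\,p}$, for arbitrary forms $f_*$ of the appropriate degree. That degree is $\frac1p(c+1-[n+1]-\sum_b[-\mu_b])-1$, so the solution space has dimension $d_p$. This proves Theorem 1.4. ∎

### 3.3. Proof of the technical claim

*Proof of Claim 3.1.* We compute modulo relative errors of order $s^3$. By (3.2),

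$$\psi X=X(1+s-s^2),\qquad \psi t=t+\ell s-\ell\,(t^{p-1}+2)s^2.$$

Since $p\geq3$, elements of $\mathbb F_p(t^p)$ are fixed to this order. Hence

$$\psi\ell=\ell\big(1-s+(t^{p-1}+2)s^2\big),\qquad\psi(X\ell)=X\ell\,(1+t^{p-1}s^2).$$

The coefficient of $X^\varepsilon s$ in $\psi\lambda-\lambda$ is $\varepsilon f_0+\ell f_0'$. As $\ell'=-1$, it vanishes exactly when $(f_0/\ell^\varepsilon)'=0$. This proves (1).

For (2), we may now write $\lambda=(X\ell)^\varepsilon v\,(1+h_1s+h_2s^2+\cdots)$ with $v\in\mathbb F_p(t^p)$. We have $\psi(h_1s)=h_1s+(\ell h_1)'s^2$. So invariance at order $s^2$ says that

$$\varepsilon\,t^{p-1}+(\ell h_1)'=0.$$

The function $t^{p-1}$ is not a derivative in $\mathbb F_p(t)$, because $(d/dt)^p=0$ and $(d/dt)^{p-1}t^{p-1}\neq0$. Thus $p$ divides $\varepsilon$. ∎

### 3.4. The odd primes in Theorem 1.3

For $c\le3$ and $p\ge5$ we have $w=0$, so $N_p=1$. For $p=3$ and $c\in\{2,3\}$, we have $N_3=3$ exactly when $[n+1]+\sum_b[-\mu_b]=c-2$, and $N_3=1$ otherwise. The residues $\mu_b$ determine, and are determined by, $r,c_1,c_2$ modulo $3$.

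If $c=2$, the condition says that all $\mu_b\equiv0$, that is, $r\equiv c_1\equiv c_2\equiv0$. If $c=3$, there is one further possibility: $r\equiv2$, one $\mu_b$ is $2$, and the others vanish. This means $(c_1,c_2)\equiv(2b,b^2)$ for some $b$, that is, $c_2\equiv c_1^2$.

## 4. A count of bundles at the prime $2$

In this section everything is localized at $2$, and $c\le r$, so that Proposition 2.1 applies. Put $p_2=c_1^2-2c_2$. The first two power sums in the Chern roots of $\xi$ are

$$s_1=ry+(c_1-n-1)x,\qquad s_2=ry^2+2c_1xy+(p_2-n-1)x^2.$$

Through degree $3$ we have $T=e^{s_1/2}(1+s_2/24)$. Write $w_i=w_i(\xi)$, so that $w_2\equiv s_1$ and $w_4\equiv(s_1^2-s_2)/2$ modulo $2$. Sections 4.2–4.4 count representatives assuming that one exists, and Section 4.5 proves existence.

### 4.1. The skeleton $M'$

The homotopy of the cone $C\eta$ follows from that of the sphere:

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
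|---|---|---|---|---|---|---|---|---|
| $\pi_iS^0$ | $\mathbb Z$ | $\mathbb Z/2$ | $\mathbb Z/2$ | $\mathbb Z/8$ | 0 | 0 | $\mathbb Z/2$ | $\mathbb Z/16$ |
| $\pi_iC\eta$ | $\mathbb Z$ | 0 | $\mathbb Z$ | $\mathbb Z/4$ | 0 | $\mathbb Z/8$ | $\mathbb Z/2$ | $\mathbb Z/16$ |

The $e$-invariant is injective on all the odd-degree groups shown except $\pi_3S^0$. Apart from $\pi_5C\eta$, this follows from the values $\frac12,\frac1{12},\frac1{240}$ on $\eta,\nu,\sigma$.

A generator of $\pi_5C\eta$ projects to $\nu$ on the top cell. Its cone has $K$-classes $\kappa_0,\kappa_2$ with Chern characters $u_0+\frac12u_2+\lambda u_6$ and $u_2+\frac1{12}u_6$. Then $\psi^{-1}\kappa_0-\kappa_0+\kappa_2$ has Chern character $(\frac1{12}-2\lambda)u_6$. This must be integral, so $\lambda$ has order $8$ in $\mathbb Q/\mathbb Z_{(2)}$, as required.

The $\mathrm{Sq}^2$-homology of $\mathbb F_2[x,y]u$ is zero if $w_2\ne0$, and is spanned by $u$ if $w_2=0$. Choose cells for $M'$ that are paired off by $\mathrm{Sq}^2$. Filter $M'$ by adding, at stage $i$, the remaining $2i$-cells and their partners in dimension $2i+2$. The quotients are:

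- a wedge of $b_i$ copies of $\Sigma^{2i}C\eta$, for $i<c-1$;
- a wedge of $b_{c-1}$ copies of $S^{2c-2}$;
- if $w_2=0$, an additional $S^0$ at the bottom.

Here $(b_0,b_1,b_2,b_3)$ is $(1,1,2,2)$ if $w_2\neq0$, and $(0,2,1,3)$ if $w_2=0$. Lemma 2.3 and the table now give the following.

**Lemma 4.1.** *Let $c\le3$, and exclude the case $c=2$, $w_2=0$. Then $\gamma=0$, and $N_2I_2$ equals $2$ if $c=1$, $8$ if $c=2$, $128$ if $c=3$ and $w_2\neq0$, and $32$ if $c=3$ and $w_2=0$.*

For $c=1$, the group $\Lambda$ is generated by $s_1/2$ and the integral forms. So $N=2$ if $r$ and $c_1$ are even, and $N=1$ otherwise, as in [Op2].

When $w_2\ne0$, we order $x,y$ as $a,b$ so that $s_1\equiv a\pmod2$. For $r$ even this is automatic with $a=x$. For $r$ odd we arrange it with $a=y$ by tensoring with $\mathcal O(1)$ if necessary, which does not change $N$. Define the integral form

$$Q=\tfrac12(3a^2+s_2)=Q_0a^2+Q_1ab+Q_2b^2,$$

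and note that $Q_1=c_1$. Then $\Lambda$ is generated by the degree $c$ parts of $e^{z+a/2}(1+s_2/24)$, for integral linear forms $z$.

### 4.2. Corank $2$

Here $w_2=0$ exactly when $r$ is even and $c_1$ is odd. In that case $M'=S^0\vee S^2\vee S^2$. The $4$-cells dual to $x^2u$ and $y^2u$ attach by $\eta$ to the two $2$-spheres respectively. The cell dual to $xyu$ attaches trivially to them. It attaches to $S^0$ by an odd multiple of $\nu$, because the coefficient of $xy$ in $w_4$ is odd. These three attaching maps generate $\pi_3M'$, so $N_2=1$.

If $w_2\neq0$, the generators of $\Lambda$ are $\frac12z(z+a)+\frac1{12}Q$. Modulo integral forms, they generate the same group as $\frac12(ab+b^2)$ and $\frac14Q$. Modulo the first of these, the second has order $4/\gcd(4,Q_0,2Q_1,Q_1-Q_2)$. By Lemma 4.1,

$$N_2=\gcd(4,Q_0,2Q_1,Q_1-Q_2).$$

In our normalization $c_1$ is even, so $p_2/2\equiv c_1-c_2\pmod4$.

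- If $r$ is even, then $Q_0=(p_2-r)/2$ and $Q_2=r/2$. This gives $N_2=\gcd(4,c_2,c_1-\frac r2)$.
- If $r$ is odd, then $Q_0=(r+3)/2$ and $Q_2=(p_2-r-3)/2$. This gives $N_2=\gcd(4,\frac{r+3}2,c_2)$.

Finally, let $r$ and $c_1$ be odd. Tensoring with $\mathcal O(1)$ replaces $c_2$ by $c_2+(r-1)c_1+\binom r2$. If $\frac{r+3}2$ is even, this is congruent to $c_2+\frac{r+3}2-2$ modulo $4$. If $\frac{r+3}2$ is odd, then $N_2=1$. Both cases agree with the table in Theorem 1.3.

### 4.3. Corank $3$

Suppose first that $w_2\ne0$. In our normalization $c_1$ is odd. The generators of $\Lambda$ are

$$R(z)=\tfrac1{12}z(2z^2+3az+Q)+\tfrac1{24}a(Q-a^2).$$

The third differences of $R$ are integral. Its second differences are $\frac12zz'(z+z'+a)$ modulo integral forms, and these generate the group $\langle\frac12a^3,\frac12ab^2\rangle$ of order $4$. Also $R(a)-R(0)=2R(0)+\frac12a^3$. So the only further generators needed are

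$$g_1=\tfrac18a(Q-a^2),\qquad g_2=\tfrac14b(2b^2+3ab+Q).$$

By Lemma 4.1, $N_2$ is the number of pairs $(i,j)\in\mathbb Z/8\times\mathbb Z/4$ with $ig_1+jg_2\in\langle\frac12a^3,\frac12ab^2\rangle$ modulo integral forms. The conditions are $iQ_1+2jQ_0\equiv0\pmod8$ and

$$j(Q_2+2)\equiv i(Q_0-1)\equiv iQ_2+2j(Q_1+3)\equiv0\pmod4.$$

Since $Q_1$ is odd, the condition modulo $8$ determines $i$ from $j$. The first condition modulo $4$ then implies the other two. Hence $N_2=\gcd(4,Q_2+2)$.

For $r$ even, $Q_2+2=(r+4)/2$. For $r$ odd, $Q_2+2=(p_2-r)/2\equiv-c_2-\frac{r-1}2\pmod4$. If $r$ is odd and $c_1$ is even, tensoring with $\mathcal O(1)$ replaces $(p_2-r)/2$ by $p_2/2+c_1\equiv-c_2\pmod 4$. This gives the first two rows of the corank $3$ table.

Now suppose that $w_2=0$, so that $r=2m$ and $c_1$ are even. Put $q=s_2/2$. The generators of $\Lambda$ are $\frac1{12}z(2z^2+q)$. Taking differences, we may replace them by

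$$\tfrac12xy(x+y),\qquad\tfrac14x(2x^2+q),\qquad\tfrac14y(2y^2+q).$$

Modulo $4$ we have $q\equiv(c_1-c_2-m-2)x^2+c_1xy+my^2$. By Lemma 4.1, $N_2$ is the number of pairs $(i,j)\in(\mathbb Z/4)^2$ such that

$$i(c_1-c_2-m)\equiv j(m+2)\equiv i(c_1-m)-j(c_2+m+2)\equiv0\pmod4$$

and $im$ is even. There are four cases.

- If $m$ or $c_2$ is odd, the only solution is zero. In the remaining cases both are even.
- If $m\equiv0\pmod4$, the conditions say that $j$ is even and $ic_1\equiv ic_2\equiv0$. There are $2\gcd(4,c_1,c_2)$ solutions.
- If $m\equiv2$ and $c_1\equiv0\pmod 4$, they say that $i(c_2+2)\equiv0$ and $2i\equiv jc_2$. There are $8$ solutions.
- If $m\equiv c_1\equiv2\pmod 4$, they say that $ic_2\equiv jc_2\equiv0$. There are $\gcd(4,c_2)^2$ solutions.

This completes the table.

### 4.4. Corank $4$

**Proposition 4.2.** *For the Chern classes of a rank $r\geq4$ bundle on $\mathbb{CP}^{r+4}$, we have $N_2=2^{j-\epsilon}/I_2$. Here $j=13$ if $w_2\ne0$ and $j=15$ if $w_2=0$, while $\epsilon=1$ if $w_4\ne0$ and $\epsilon=0$ if $w_4=0$.*

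*Proof.* For the filtration of Section 4.1, $\prod_i|\pi_7Q_i|=2^j$. The only torsion in the groups $\pi_6Q_i$ is $\nu^2$ on the bottom cell. By Lemma 2.3, it suffices to show that this class dies in $M'$ exactly when $w_4\ne0$.

The class is nonzero in the $2$-skeleton, which is $C\eta\vee S^2$ or $S^0\vee S^2\vee S^2$. Since $\eta\nu=0$, the attaching map of a $4$-cell $v$, composed with $\nu$, is $\langle w_4u,v\rangle\nu^2$. So $\nu^2$ dies in the $4$-skeleton exactly when $w_4\ne0$.

Let $w_4=0$. Then $\nu^2$ can die only if it equals $\alpha\eta$, where $\alpha$ is the attaching map of some $v\in H_6(M)$. Projecting to the $4$-cells shows that $v$ annihilates the image of $\mathrm{Sq}^2$. Thus $\alpha$ comes from the $2$-skeleton. Its components on the $2$-spheres are multiples of $\nu$, so they are killed by $\eta$. Its component in $\pi_5C\eta$, if present, is an even multiple of the generator, since

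$$\mathrm{Sq}^4(w_2u)=w_2^3u=\mathrm{Sq}^2(w_2^2u)$$

vanishes on $v$. Hence $\alpha\eta=0$, and $\nu^2$ survives. ∎

### 4.5. The Schwarzenberger conditions suffice

By Theorem 1.4 and Lemma 4.1, it remains to show that $\gamma=0$ when $c=2$, $r$ is even and $c_1$ is odd. Extend $h=\sum m_a\mathcal O(a)$ to $\mathbb{CP}^{n+1}$ by the same formula.

**Lemma 4.3.** *If $r$ is even, $c_1$ is odd and $c_{r+1}=c_{r+2}=0$, then $8$ divides $c_{r+3}$.*

*Proof.* The integer $m=\sum_{a\text{ odd}}m_a$ is odd. The total Chern class factors as

$$\prod_a(1+at)^{m_a}=(1+t)^m\Big(\sum_ie_it^i\Big)\Big(\sum_jo_j\frac{t^j}{(1+t)^j}\Big),$$

where $e_0=o_0=1$ and $2^i$ divides $e_i$ and $o_i$. Therefore

$$c_l\equiv\sum_{i+j\le2}e_io_j\binom{m-j}{l-i-j}\pmod8.$$

The numbers $\binom mr$, $\binom{m-1}r$ and $\binom{m-1}{r+1}$ are $2$-adic multiples of $\binom m{r+1}$. So $c_{r+1}\equiv0\pmod4$ shows that all four are divisible by $4$. Then

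$$0=c_{r+2}\equiv\binom m{r+2}+o_2\binom{m-2}r\pmod8,$$

and in particular $4$ divides $\binom m{r+2}$. Both $\binom m{r+3}$ and $\binom{m-1}{r+2}$ are $2$-adic unit multiples of $\binom m{r+2}$. Hence

$$c_{r+3}\equiv\binom m{r+2}+o_2\binom{m-2}{r+1}\pmod8.$$

Finally, $\binom{m-2}r+\binom{m-2}{r+1}=\binom{m-1}{r+1}$ is even, so $c_{r+3}\equiv c_{r+2}=0\pmod8$. ∎

Suppose that $\gamma\ne0$. The only nonzero torsion class in $\pi_2M$ is $\eta^2$ on the bottom cell, so $\gamma=\eta^2$. Let $M^+$ and $\gamma^+\in\pi_4M^+$ be the Thom spectrum and Euler class over $\mathbb{CP}^{n+1}$. Restricting sections gives a cofiber sequence

$$Y\to M^+\to\Sigma^2M,\qquad Y=\Sigma^{-2r}\mathbb{CP}_r^{r+k-1},$$

which carries $\gamma^+$ to $\gamma$. The $2$-skeleton of $Y$ is $S^0\vee S^2$. In $M^+$ we have $\mathrm{Sq}^2u=xu$, so the bottom cell $e^2$ of $\Sigma^2M$ attaches to $S^0$ by $\eta$.

The class $\gamma^+$ therefore lifts to $Y\cup_\eta e^2$, where it projects to $\eta^2$ on $e^2$. By (2.1), it has degree $\pm c_{r+3}$ on the $4$-cell of $Y$. If $\alpha$ is the attaching map of that cell, it follows that

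$$\eta^3\pm c_{r+3}\,\alpha=0\quad\text{in }\pi_3(S^0\vee S^2).$$

This group has exponent $8$ and $\eta^3\ne0$, which contradicts Lemma 4.3. So $\gamma=0$, and Theorem 1.3 is proved. ∎

## 5. Defining an invariant

*Proof of Theorem 1.5.* The involution $\tau$ acts on a set of odd order $N_p$, so it has a fixed point $V_0$. Let $V_1$ be another fixed point. We show by induction on $m$ that they agree over $\mathbb{CP}^m$.

If they agree over $\mathbb{CP}^{m-1}$, then over $\mathbb{CP}^m$ we have $V_1=\alpha V_0$ for some $\alpha\in\pi_{2m}BU(r)_{(p)}$. The action here pinches off a sphere in the top cell, as in [Op1, Section 1]. If $m\le r$, equality of $c_m$ gives $\alpha=0$. Suppose that $m>r$. Pinching along a conjugation-invariant disk gives $\tau(\alpha V)=(\tau\alpha)(\tau V)$, where $\tau$ acts on $\alpha$ by conjugating both $S^{2m}$ and $BU(r)$.

The group $\pi_{2m}BU(r)_{(p)}$ is finite, so it is a quotient of $\pi_{2m}(U/U(r))_{(p)}$. It is therefore filtered, compatibly with $\tau$, by subquotients of $\pi_{2m}(S^{2a+1})_{(p)}$ for $r\le a<m$. These groups are stable, since $2m\le2p(a+1)-4$. Their stems are at most $2c-1$, so they vanish unless $p-1$ divides $m-a$. In particular, only even values of $m-a$ contribute.

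Conjugation has degree $(-1)^{a+1}$ on $S^{2a+1}$ and degree $(-1)^m$ on $S^{2m}$. So $\tau$ acts by $-1$ on every filtration quotient. An involution of an abelian group of odd order with this property is $-1$.

Now $\alpha V_0=V_1=\tau V_1=(-\alpha)V_0$, so $2\alpha$ fixes $V_0$. As $\alpha$ has odd order, it fixes $V_0$ too, and the induction is complete. The remaining assertions follow because the bundles form a torsor for $G_p$. ∎

## 6. When Chern classes classify

For zero Chern classes, the formula for $d_p$ becomes

$$d_p=\max\Big(0,\Big\lfloor\frac{n+1}p\Big\rfloor-\Big\lceil\frac rp\Big\rceil\Big),\tag{6.1}$$

which is positive whenever $c\ge2p-2$. This will handle almost every corank. Two coranks need an argument at the prime $2$.

**Lemma 6.1.** *If $c\in\{6,7\}$, $r\ge c$ and the Chern classes are zero, then $N_2>1$.*

*Proof.* In the relevant degrees, $H^*(M;\mathbb F_2)$ has a basis of Laurent monomials $y^ax^b$ with $a\ge r$ and $b\ge-n-1$, and the Steenrod action is the usual one. In degree $2c$ the basis consists of $v_a=y^ax^{-1-a}$ for $r\le a\le n$. Put $\phi=y^{r+1}x^{-r-6}$, which has degree $2c-8$.

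The class $\mathrm{Sq}^8\phi$ is a combination of $v_{r+1},\dots,v_{r+5}$. Its coefficients sum to $\binom{-5}4=70$, so it has an even number of terms. We also have

$$\mathrm{Sq}^2(y^ax^{-2-a})=v_a+v_{a+1}\quad(a\text{ odd}),\qquad\mathrm{Sq}^4(y^ax^{-3-a})=v_a+v_{a+2}\quad(a\equiv2,3\bmod4).$$

For every $a$, these relations connect $v_a$ to $v_{a+1}$ using only indices between $a-1$ and $a+2$. Since $n\geq r+6$, we obtain a relation

$$\mathrm{Sq}^8\phi+\mathrm{Sq}^4\phi'+\mathrm{Sq}^2\phi''=0.\tag{6.2}$$

Let $z\in H_{2c-8}(M)$ reduce modulo $2$ to the functional that sums coefficients. Then $\langle\phi,z\rangle=1$. Also $z$ annihilates the image of $\mathrm{Sq}^2$, because $\mathrm{Sq}^2(y^ax^{-6-a})$ has either no terms or two. So the attaching map of $z$ factors through the $(2c-12)$-skeleton, which has dimension $0$ or $2$.

The composite of this attaching map with $\sigma$ vanishes, because $\nu\sigma=0$ and $\pi_{12}S^0=0$. Hence some class $\alpha\in\pi_{2c-1}$ of the $(2c-8)$-skeleton projects to $z\otimes\sigma$ on the top cells.

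In the cone of $\alpha$ on that skeleton, $\phi'$ and $\phi''$ vanish, while $\mathrm{Sq}^8\phi\ne0$. So (6.2) fails in the cone of $\alpha$ on $M$. Thus $\alpha\ne0$ in $\pi_{2c-1}M$, and Proposition 2.1 applies. ∎

*Proof of Theorem 1.2.* We may assume that $2\le r<n$. The case $r=2$, $n\ge5$ is the theorem of Rees and Smith [Re, Sm] recalled in the introduction. The case $c=1$ was computed after Lemma 4.1.

Let $c\in\{2,3\}$ and $r\ge c$, and apply Theorem 1.3.

- For $c=2$, the number $N_2$ is always $1$ if $r\equiv2,3\pmod4$, and $N_3$ is always $1$ if $3\nmid r$.
- For $c=3$, the number $N_2$ is always $1$ if $r\equiv2\pmod4$, and $N_3$ is always $1$ if $r\equiv1\pmod3$.

When one of these conditions on $r$ fails, the corresponding factor exceeds $1$ for zero Chern classes. This gives the residues modulo $12$ in the statement.

It remains to show that $N>1$ for zero Chern classes when $r\ge3$ and $c\ge4$. It suffices to find one prime with $N_p>1$.

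- If $c\in\{4,5\}$, apply Theorem 1.4 and (6.1) with $p=3$.
- If $c\in\{6,7\}$ and $r\ge c$, apply Lemma 6.1.
- If $c\in\{6,7\}$ and $r\in\{3,4,5\}$, apply Theorem 1.4 and (6.1) with $p=5$. For $(r,c)=(6,7)$, use $p=7$.
- If $c\ge8$, let $p\ge5$ be the largest prime with $2p-2\le c$. Bertrand's postulate gives $c\le4p-5$. Hence $c\le p^2-p-1$ and $n\le r+4p-5\le p(r+1)-2$. So Theorem 1.4 applies, and $d_p>0$ by (6.1). ∎
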